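# A short proof that Lattès maps of large degree are limits of robust bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biebler proved that Lattès maps of $\mathbb P^2$ of large degree lie in the closure of the interior of the bifurcation locus. We give a short proof, which works on $\mathbb P^k$ for every $k\ge2$. The only explicit perturbation is composition with a homothety.

## 1. Introduction

Let $\mathrm{Hol}_d$ be the space of holomorphic endomorphisms of $\mathbb P^k$ of degree $d\geq 2$. For $f\in\mathrm{Hol}_d$, let $J(f)$ be the support of the equilibrium measure. Let
$$PC(f)=\bigcup_{m\ge1}f^m(\operatorname{Crit}f)$$
be the postcritical set, with no closure taken. Following Berteloot, Bianchi and Dupont [BBD], a holomorphic family is *stable* if the sum of its Lyapunov exponents is pluriharmonic. The bifurcation locus $\mathrm{Bif}\subset\mathrm{Hol}_d$ is the complement of the largest stable open set.

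A *Lattès covering* is a holomorphic map $\Pi:\mathbb T=\mathbb C^k/\Lambda\to\mathbb P^k$ which is the quotient of a complex torus by a finite group $G$ of affine automorphisms. A map $L\in\mathrm{Hol}_d$ is a *Lattès map* with covering $\Pi$ if $L\circ\Pi=\Pi\circ A$ for an affine map $A$ of $\mathbb T$.

**Theorem.** *Let $k\ge2$ and let $\Pi:\mathbb T\to\mathbb P^k$ be a Lattès covering. There is $d_0$ such that every Lattès map with covering $\Pi$ and degree $d>d_0$ lies in the closure of the interior of $\mathrm{Bif}\subset\mathrm{Hol}_d$.*

In particular, all sufficiently high iterates of any Lattès map have this property.

For $k=2$ this gives the main theorem of Biebler [Bi], in which $d_0$ depends only on $\mathbb T$. Indeed, the coverings in [Bi] are the six types classified by Kaneko, Tokunaga and Yoshida [KTY]. Each is determined by its type and an elliptic curve $C$ with $\mathbb T\simeq C^2$. An abelian variety has finitely many abelian subvarieties up to isomorphism [LOZ]. So a given torus carries finitely many of these coverings up to isomorphism, and we take the largest $d_0$. As in [Bi], we make no claim about small degrees.

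### Previous results

Bianchi and Taflin [BT] found a family whose bifurcation locus has interior. Dujardin [Du] proved that $\mathrm{Bif}$ has interior for all $k,d\ge2$, and asked what happens near Lattès maps. Taflin [Ta] constructed further open sets of bifurcations near product maps; see [GT] for recent developments of these constructions. Berteloot and Bianchi [BB] showed that the bifurcation locus has full Hausdorff dimension near isolated Lattès maps. Biebler's theorem is the best result I know on the interior of $\mathrm{Bif}$ near Lattès maps, and I know of no other proof of it.

### What is new

The proof is new and, to my knowledge, so is the case $k\ge3$.

We keep Biebler's plan. We build a repeller that meets every suitably oriented hypersurface, using equidistribution on the torus and choosing inverse branches that correct the drift of the tangent direction. Such a repeller is a variant of the blenders of Bonatti and Díaz [BoD], and the induction is in the spirit of Moreira and Yoccoz [MY]. There are three simplifications.

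1. We perturb $L$ by a homothety that does not depend on $L$. The open mapping theorem then supplies all the corrections. This replaces the factorization of a homogeneous component of $L$ and the interpolation estimates in [Bi].
2. We control one real number, the distance from the tangent hyperplane to a finite set of bad directions. One Taylor expansion replaces the nested grids and the matrix corrections.
3. We place the postcritical set in position by a counting argument. We need no critical orbit of bounded length, no second or third explicit perturbation, and no linearization with parameters.

### Results used

We use no lemma of [Bi]. We use standard complex analysis, and the fact that $J(f)$ is totally invariant and lower semicontinuous in $f$. We also use three general facts about holomorphic families $(f_\lambda)$ over a connected base. Numbers refer to the arXiv versions.

**(A)** [BBD, Theorem 1.6] Let $p(\lambda)\in J(f_\lambda)$ be a repelling periodic point depending holomorphically on $\lambda$, and let $m\ge1$. If $p(\lambda)\in f_\lambda^m(\operatorname{Crit}f_\lambda)$ holds at $\lambda_0$ but not identically, then $\lambda_0$ is a bifurcation parameter.

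**(B)** [BBD]; see [Du, Proposition 2.2]. A family over a disc is stable if there is a holomorphic map $q$ with $q(\lambda)\notin PC(f_\lambda)$ for all $\lambda$.

**(C)** [BBD, Theorem 6.3], based on [BeD]. If a stable family contains a Lattès map, then all its members are Lattès maps.

## 2. Lattès maps

Let $\pi:\mathbb C^k\to\mathbb P^k$ be the lift of $\Pi$, and let $P$ be its set of critical values, a proper algebraic subset. Let $G_0$ be the group of linear parts of $G$, and fix a $G_0$-invariant Hermitian norm on $\mathbb C^k$. We also write $A$ for a lift of $A$ to $\mathbb C^k$.

**Lemma 1.** *There is a finite group $\Gamma\subset PU(k)$ such that every Lattès map $L$ of degree $d$ with covering $\Pi$ has the following properties.*

1. *The linear part of $A^{-1}$ is $\delta U$, where $\delta=d^{-1/2}$ and $U$ is unitary with class in $\Gamma$.*
2. *$J(L)=\mathbb P^k$ and $PC(L)=P$.*
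3. *If $L^n(q)=q\notin PC(L)$, then $|\det DL^n(q)|=d^{kn/2}$.*

*Proof.* The $G_0$-invariant Hermitian forms embed in $H^2(\mathbb T,\mathbb R)^G=H^2(\mathbb P^k,\mathbb R)=\mathbb R$. Hence they are proportional, and $G_0$ acts irreducibly. Let $\Gamma$ be the normalizer of $G_0$ in $U(k)$, modulo scalars. By Schur's lemma it embeds in $\operatorname{Aut}(G_0)$, so it is finite.

For $g\in G$ we have $\Pi Ag=\Pi A$, so $Ag=g'A$ for some $g'\in G$. Thus the linear part of $A$ normalizes $G_0$. It therefore preserves the invariant norm up to a factor. Comparing topological degrees shows that this factor is $\sqrt d$. This proves 1.

By 1, the sets $A^{-m}(y+\Lambda)$ become dense as $m\to\infty$, for every $y$. Hence $J(L)=\mathbb P^k$. Differentiating $L^m\pi=\pi A^m$ shows that the critical values of $L^m$ lie in $P$. Conversely, if $y$ is critical for $\pi$, choose $m$ and $z\in A^{-m}(y+\Lambda)$ with $z$ not critical for $\pi$. Then $\pi(z)$ is critical for $L^m$, with value $\pi(y)$. This proves 2.

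In 3, write $q=\Pi(z)$ and $A^nz=gz$ with $g\in G$. Then $D\Pi(z)$ is invertible and conjugates the linear part of $g^{-1}A^n$ to $DL^n(q)$. ∎

## 3. Choices that depend only on the covering

Write $B(z,s)$ for open balls, and $B_s=B(0,s)$. Choose the origin so that $\pi(0)\notin P$. Choose a hyperplane $H\not\subset P$ that avoids $\pi(0)$. Rescale the norm so that $\pi$ maps $B_3$ injectively into $\mathbb P^k\setminus P$. **We identify $B_3$ with its image under $\pi$.**

Let $\phi_t\in\operatorname{Aut}(\mathbb P^k)$, for $t\in\mathbb C$, be the homothety of the affine chart $\mathbb P^k\setminus H$ with centre $\pi(0)$ and ratio $e^t$. The vector field generating this flow vanishes on $H$. Its lift by $\pi$ is a meromorphic vector field $X$ on $\mathbb C^k$, holomorphic outside $\pi^{-1}(P)$, with $X(0)=0$ and $DX(0)=I$.

We write complex covectors as rows and vectors as columns. The next lemma says that the flow tilts any hyperplane in any prescribed direction, somewhere near the origin.

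**Lemma 2.** *There is $r\in(0,1/24)$ with the following property. For every unit covector $\xi$ and unit vector $v$ with $\xi v=0$, there is $c\in B_{1/4}$ such that*
$$\operatorname{Re}\big(\xi\,DX(y)\,v\big)\ge r\qquad\text{for all }y\in B(c,3r).$$

*Proof.* The function $y\mapsto\xi DX(y)v$ vanishes at $0$. It suffices to show that it does not vanish identically. Its real part is then positive somewhere in $B_{1/4}$ by the open mapping theorem, and compactness of the set of pairs $(\xi,v)$ gives a uniform $r$.

Suppose it vanishes identically. Then the meromorphic function $\xi X$ is invariant under translation by $\mathbb Cv$. This function is nonzero, since its differential at $0$ is $\xi$. It vanishes on $\pi^{-1}(H\setminus P)$, which is dense in $Z=\pi^{-1}(H)$. So $Z$ is a union of components of its zero divisor, and is invariant under the connected group $\mathbb Cv$.

The line $\mathbb Cv$ therefore stays at positive distance from $Z$. Since $\mathbb T$ is compact, $\pi(\mathbb Cv)$ is bounded in the affine chart $\mathbb P^k\setminus H$. By Liouville's theorem it is a point. This contradicts the injectivity of $\pi$ on $B_3$. ∎

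**Lemma 3.** *There is a nonempty finite $\Gamma$-invariant set $\Sigma$ of complex lines of covectors with the following property. For $\xi\neq0$, let $\theta(\xi)$ be the angle between $\mathbb C\xi$ and the nearest line of $\Sigma$. For every $\eta>0$ there is $R$ such that*
$$\theta(\xi)\ge\eta\quad\Longrightarrow\quad(\ker\xi\cap B_R)+B_r+\Lambda=\mathbb C^k.$$

*Proof.* Choose a real trigonometric polynomial $\chi$ on $\mathbb T$ that has positive mean and is negative outside $B_r+\Lambda$. Its nonconstant characters have the form $z\mapsto e^{i\operatorname{Re}(\sigma z)}$, for finitely many nonzero complex covectors $\sigma$. Let $\Sigma$ be the union of the $\Gamma$-orbits of the lines $\mathbb C\sigma$.

If $\theta(\xi)\ge\eta$, the restriction of each $\sigma$ to $\ker\xi$ has norm at least $|\sigma|\sin\eta$. So, as $R\to\infty$, the average of $\chi$ over $z+(\ker\xi\cap B_R)$ tends to the mean of $\chi$, uniformly in $z$ and $\xi$. For large $R$, each of these sets therefore meets $B_r+\Lambda$. ∎

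Put $\nu=|\Gamma|$. By Lemma 2, for a generic point $z_*\in B_{1/4}$ close to $0$, the matrix
$$M_*=DX(z_*)+(\nu-1)I$$
satisfies $\operatorname{Re}\operatorname{tr}M_*>0$, and $\sigma M_*\notin\mathbb C\sigma$ whenever $\mathbb C\sigma\in\Sigma$. Fix such a point.

**Lemma 4.** *For every sufficiently small $\eta>0$ the following holds. If $\|M-M_*\|\le\eta$, $0<|t|\le\eta$ and $\xi\ne0$, then $\theta\big(\xi(I+tM)^n\big)>2\eta$ for infinitely many $n\geq0$.*

*Proof.* Suppose not, and put $\xi_n=\xi(I+tM)^n$. Consecutive lines $\mathbb C\xi_n$ make an angle $O(\eta)$. So they eventually stay within $2\eta$ of a single line $\mathbb C\sigma\in\Sigma$. Choose vectors $v,e$ with $\sigma v=0$ and $\sigma M_*v=\sigma e=1$. For large $n$, the numbers $s_n=\xi_nv/\xi_ne$ are bounded and satisfy
$$s_{n+1}-s_n=t\,(1+O(\eta)).$$
The implied constants depend only on $\Sigma$ and $M_*$. For small $\eta$ we get $\operatorname{Re}(s_n/t)\to+\infty$, a contradiction. ∎

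Fix such an $\eta<1$, so small that $\theta$ is smooth on $\{0<\theta<3\eta\}$. At a unit covector $\xi$ in this set,
$$d\theta_\xi(\zeta)=\operatorname{Re}(\zeta v)\quad\text{for a vector $v$ with }|v|=1,\ \xi v=0.\tag{1}$$
Indeed, $\theta$ is a distance function and is invariant under complex scaling. Finally, fix $R$ as in Lemma 3.

## 4. The repeller

From now on $L$ is a Lattès map with covering $\Pi$, and $\delta=d^{-1/2}$ is small. **The required smallness of $\delta$, and all constants in $O(\cdot)$, depend only on the choices in §3.** This determines $d_0$.

A *branch* is a map $\gamma(y)=A^{-1}(y+\lambda)$, with $\lambda\in\Lambda$, such that $\gamma(0)\in B_{1/2}$. The branches are inverse branches of $L$, and they send $B_3$ onto disjoint balls of radius $3\delta$ in $B_1$. The points $A^{-1}(\lambda)$ form a translate of the lattice $\delta U\Lambda$. So the number $N$ of branches is comparable to $\delta^{-2k}$, and in particular
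$$N>(2/\delta)^{2k-2}.\tag{2}$$

Choose branches $\alpha,\beta$ with $\alpha(0)=z_*+O(\delta)$ and $\beta(0)=O(\delta)$. Put $h=\alpha\circ\beta^{\nu-1}$. By Lemma 1, the linear part $(\delta U)^\nu$ of $h$ is a scalar matrix $aI$.

Let $\mathcal U\subset\mathrm{Hol}_d$ be an arbitrarily small coordinate ball centred at $L$. **We must show that $\mathrm{Bif}\cap\mathcal U$ has nonempty interior.**

For $f\in\mathcal U$, each branch $\gamma$ continues to an inverse branch $\gamma_f:B_2\to B_1$ of $f$, holomorphic in $f$. For a finite word $w$ in the branches, write $w_f$ for the corresponding composition. We take $\mathcal U$ so small that, for $f\in\mathcal U$, the set $J(f)$ meets $B_1$ and
$$\gamma_f(B_2)\subset\gamma(B_{5/2}),\qquad\|D\gamma_f-\delta U\|\le\frac\delta2,\qquad\|Dh_f-aI\|\le\frac{\eta|a|}{20}.\tag{3}$$
Each $\gamma_f$ thus multiplies distances by a factor between $\delta/2$ and $3\delta/2$. For distinct words $w,w'$ of length $n$, it follows that
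$$\operatorname{dist}\big(w_f(B_2),w'_f(B_2)\big)\ge(\delta/2)^n.\tag{4}$$

Let $E_f\subset B_1$ be the limit set of the contractions $\gamma_f$. It lies in $J(f)$, because $J(f)$ is closed, backward invariant and meets $B_1$. Let $q(f)\in E_f$ be the fixed point of $h_f$. It is holomorphic in $f$, and $q(f)=z_*+O(\delta)\in B_{1/3}$.

For $m\ge1$, the set $\{(f,z):z\in f^m(\operatorname{Crit}f)\}$ is a hypersurface, being the image of a hypersurface under a finite map. Let $F_m(f,z)=0$ be a reduced equation for it on the convex domain $\mathcal U\times B_2$. No slice $F_m(f,\cdot)$ vanishes identically. The slice $F_m(L,\cdot)$ has no zeros, because $PC(L)=P$.

The following is Dujardin's criterion [Du, §2.2] in our setting.

**Lemma 5.** *If $f_0\in\mathcal U$ and $E_{f_0}$ meets $PC(f_0)$, then $f_0\in\mathrm{Bif}$.*

*Proof.* An intersection point is coded by an infinite word. Let $p_n(f)$ be the fixed point of the composition of its first $n$ letters. These are repelling periodic points in $J(f)$. They converge uniformly on $\mathcal U$ to a holomorphic map $x(f)$, with $F_m(f_0,x(f_0))=0$ for some $m$.

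None of the functions $F_m(f,x(f))$ and $F_m(f,p_n(f))$ vanishes at $L$. By Hurwitz's theorem, the latter have zeros converging to $f_0$. These zeros lie in $\mathrm{Bif}$ by (A), and $\mathrm{Bif}$ is closed. ∎

Our perturbation is
$$L_t=\phi_{-t}\circ L.$$
Its branches are $\gamma\circ\phi_t$ for small $t$. For $0<|t|\le\delta$, define the open set
$$\mathcal O_t=\big\{f\in\mathcal U:\ \|\gamma^{-1}\circ\gamma_f-\phi_t\|_{C^1(\overline{B_1})}<|t|^2\text{ for every branch }\gamma\big\}.$$
There is $\varepsilon\in(0,\delta)$ such that $L_t\in\mathcal O_t$ whenever $0<|t|<\varepsilon$. For every $f\in\mathcal O_t$,
$$\gamma^{-1}\circ\gamma_f=\mathrm{id}+tX+O(|t|^2)\quad\text{in }C^1(\overline{B_1}).\tag{5}$$

## 5. Hypersurfaces that must meet the repeller

Call a pair $(u,z)$ *admissible* if $z\in B_{1/3}$, the function $u$ is holomorphic on $B(z,r)$, $u(z)=0$, $du_z\neq0$, and
$$|du_y-du_z|\le\tfrac12|du_z|,\qquad\theta(du_y)\ge\eta\qquad\text{for all }y\in B(z,r).\tag{6}$$
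Multiplying $u$ by a nonzero constant preserves admissibility.

**Proposition 6.** *If $f\in\mathcal O_t$ and $(u,z)$ is admissible, then $u$ vanishes at a point of $E_f$.*

*Proof.* We will find a branch $\gamma$ with $\gamma(B_3)\subset B(z,r/2)$, and a point $z'$, such that $(u\circ\gamma_f,z')$ is admissible. This suffices. By iteration, $u$ then has zeros in $B(z,r/2)\cap w_f(B_1)$ for arbitrarily long words $w$, and these zeros accumulate at a point of $E_f$.

*Choice of a target.* Normalize $|du_z|=1$ and put $\xi=du_zU$. Since $\theta$ is $\Gamma$-invariant, $\theta(\xi)\ge\eta$. If $\theta(\xi)>2\eta$, put $c=0$. Otherwise take $v$ as in (1), and let $c$ be given by Lemma 2 for the pair $(\xi,tv/|t|)$. In that case
$$\operatorname{Re}\big(t\,\xi DX(y)v\big)\ge r|t|\qquad\text{on }B(c,3r).\tag{7}$$

*Choice of the branch.* By Lemma 3 there are $e\in\ker\xi\cap B_R$ and $\lambda\in\Lambda$ such that $p=Az+e-\lambda$ lies in $B(c,r)$. Put
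$$\gamma(y)=A^{-1}(y+\lambda)=z+\delta U(y-p+e).$$
Then $\gamma(B_3)\subset B(z,(R+4)\delta)\subset B(z,r/2)$. In particular, $\gamma$ is a branch. By (6) and Cauchy's estimates, the function $\tilde u=\delta^{-1}u\circ\gamma$ satisfies, on $B_3$,
$$\tilde u(y)=\xi(y-p)+O(\delta),\qquad d\tilde u_y=\xi+O(\delta),\qquad\theta(d\tilde u_y)\ge\eta.$$
The last inequality has no error term, because $d\tilde u_y=du_{\gamma(y)}U$.

*Admissibility.* Put $\psi=\gamma^{-1}\circ\gamma_f$ and $u'=\tilde u\circ\psi=\delta^{-1}u\circ\gamma_f$. By (5),
$$u'(y)=\xi(y-p)+O(\delta)\quad\text{in }C^1(\overline{B_1}).$$
Rouché's theorem, on the line through $p$ orthogonal to $\ker\xi$, gives a zero $z'\in B(p,r)$ of $u'$. Then $z'\in B_{1/3}$ and $B(z',r)\subset B(c,3r)$. The first inequality of (6) holds for $(u',z')$. So does the second if $\theta(\xi)>2\eta$.

Suppose that $\theta(\xi)\le2\eta$, and let $y\in B(z',r)$. The covector $\zeta=d\tilde u_{\psi(y)}$ satisfies $\zeta=\xi+O(\delta)$ and $\theta(\zeta)\ge\eta$. By (5),
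$$du'_y=\zeta+t\,\zeta DX(y)+O(|t|^2).$$
Taylor's formula at $\zeta$, together with (1) and (7), gives
$$\theta(du'_y)=\theta(\zeta)+\operatorname{Re}\big(t\,\xi DX(y)v\big)+O(\delta|t|)\ \ge\ \eta+|t|\,\big(r-O(\delta)\big)\ \ge\ \eta.$$
So $(u',z')$ is admissible. ∎

## 6. Proof of the Theorem

We now produce an admissible piece of the postcritical set, by magnifying a smooth piece at the periodic point $q(f)$.

### Step 1. The derivative at $q(f)$

Let $f\in\mathcal O_t$. By (5), $D\gamma_f(y)=\delta U\big(I+tDX(y)+O(|t|^2)\big)$ for every branch $\gamma$. Put $q_j=\beta_f^j(q(f))$. The chain rule gives
$$Dh_f(q(f))=a\Big(I+t\sum_{j=0}^{\nu-1}U^{-j}DX(q_j)U^j+O(|t|^2)\Big).$$
Here $q_0=z_*+O(\delta)$, and $q_j=O(\delta)$ for $j\ge1$. Since $DX(0)=I$, we obtain
$$Dh_f(q(f))=a(I+tM),\qquad M=M_*+O(\delta).\tag{8}$$

### Step 2. The postcritical set passes through $q$

We claim that $q(L_t)\in PC(L_t)$ for some $t$ with $0<|t|<\varepsilon$.

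Suppose not. Since also $q(L)\notin PC(L)$, facts (B) and (C) show that $L_t$ is a Lattès map for all $|t|<\varepsilon$. Part 3 of Lemma 1, applied to each of these maps, gives
$$|\det Dh_{L_t}(q(L_t))|=d^{-k\nu/2}=|a|^k.$$
But $\operatorname{Re}\operatorname{tr}M_*>0$, so by (8) this modulus exceeds $|a|^k$ for small real $t>0$. This proves the claim.

Fix such a $t$, and fix $m$ such that $F=F_m$ vanishes at $(L_t,q(L_t))$.

### Step 3. A smooth intersection point

We claim that *for some $g\in\mathcal O_t$ and some word $\omega$, the function $u=F(g,\omega_g(\cdot))$ vanishes at $q(g)$ with nonzero differential.*

Let $S=\{F=0,\ d_zF=0\}\subset\mathcal U\times B_2$. This set has codimension at least $2$. Otherwise it would contain a component of $\{F=0\}$. As $F$ is reduced, that component would be tangent to all $z$-directions at its generic points. Some slice $F(f,\cdot)$ would then vanish identically.

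The function $f\mapsto F(f,q(f))$ vanishes at $L_t$ and not at $L$. So there is a round disc $\Delta\Subset\mathcal O_t$, in a complex line, such that this function has a zero in $\Delta$ and none on $\partial\Delta$. This persists under small translations of $\Delta$. After a generic small translation, the part $S'$ of $S$ lying over the line has dimension at most $k-1$.

Fix a large integer $j$. For every word $w$, put
$$x_w(f)=h_f^j\circ w_f(q(f)).$$
Then $|x_w(f)-q(f)|\le2(2\delta)^j$, independently of $w$. By Rouché's theorem, there is $f_w\in\Delta$ with $F(f_w,x_w(f_w))=0$.

The maps $x_w:\mathcal U\to B_1$ are uniformly Lipschitz on $\overline\Delta$, by Cauchy's estimates. For distinct words of length $n$, (4) gives $|x_w(f)-x_{w'}(f)|\ge(\delta/2)^{n+j\nu}$ at every $f$. Hence the $N^n$ points
$$\big(f_w,x_w(f_w)\big)\in\overline\Delta\times\overline{B_1},\qquad w\text{ of length }n,$$
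are at mutual distance at least $b(\delta/2)^n$, where $b>0$ does not depend on $n$.

A compact part of an analytic set of dimension at most $k-1$ contains at most $C\rho^{-(2k-2)}$ points at mutual distance at least $\rho$, for small $\rho$. This follows from local finiteness of its volume and Lelong's lower bound for its volume in small balls. If all our points lay in $S'$, we would get
$$N^n\le C'(2/\delta)^{(2k-2)n}\quad\text{for all large }n,$$
contradicting (2).

So $(f_w,x_w(f_w))\notin S$ for some $w$. The claim follows with $g=f_w$ and $\omega=h^jw$.

### Step 4. Magnification

Write $q=q(g)$, and put
$$u_n=u\circ h_g^n,\qquad\kappa_n=\sup_{y\in B_1}\frac{|(du_n)_y-(du_n)_q|}{|(du_n)_q|}<\infty.$$
We have $h_g(B_1)\subset B(q,2\delta)$. The Schwarz lemma on $B(q,1/2)\subset B_1$ therefore gives
$$|(du_n)_{h_g(y)}-(du_n)_q|\le4\delta\kappa_n|(du_n)_q|\qquad(y\in B_1).$$
By the chain rule and the last inequality of (3),
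$$\kappa_{n+1}\le\frac{4\delta\kappa_n(1+\eta/20)+\eta/10}{1-\eta/20}\le\frac{\kappa_n}2+\frac\eta5.$$
Thus $\kappa_n<\eta/2$ for all large $n$.

By (8), $(du_n)_q=a^n\,du_q(I+tM)^n$, with $\|M-M_*\|\le\eta$ and $0<|t|\le\eta$. Lemma 4 gives an $n$ for which both $\kappa_n<\eta/2$ and $\theta((du_n)_q)>2\eta$. For this $n$, the pair $(u_n,q)$ is admissible, and both inequalities of (6) are strict on the closed ball $\overline{B(q,r)}$.

### Step 5. Conclusion

Keep this $n$ fixed. For every $f\in\mathcal O_t$ close enough to $g$, the function
$$y\longmapsto F\big(f,\ \omega_f\circ h_f^n(y)\big)$$
is close to $u_n$ in $C^1(\overline{B_1})$. It therefore has a zero near $q$, and forms an admissible pair with that zero. By Proposition 6, it vanishes at some $y\in E_f$.

The point $\omega_f\circ h_f^n(y)$ then lies in $E_f\cap PC(f)$, so $f\in\mathrm{Bif}$ by Lemma 5. Thus $g$ is an interior point of $\mathrm{Bif}$. It lies in $\mathcal U$, which was an arbitrarily small neighbourhood of $L$. This proves the Theorem. ∎
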